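# Linear Row Ideals of Powers by Substitution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of a theorem of Eisenbud and Ulrich: one sufficiently large linear row ideal in a presentation of an ideal $I$, not containing $I$, yields presentations of all powers of $I$ in which every row ideal is linear. We invert one determinant, compare transcendence degrees, and obtain generators of the row ideals by substitution.

## 1 Introduction

In this note we compute row ideals of the powers of an ideal directly from a few of its linear syzygies. We first fix the terminology.

Throughout, $k$ is an infinite field, $S=k[x_0,\dots,x_n]$, and $I\subset S$ is generated by a nonzero vector space $W$ of forms of one degree. A basis $f_0,\dots,f_r$ of $W$ defines a rational map $\phi:\mathbf P^n\dashrightarrow\mathbf P^r$. The *analytic spread* $\ell(I)$ exceeds the dimension of the image of $\phi$ by one, so
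$$\ell(I)-1=\operatorname{trdeg}_k\,k(f_1/f_0,\dots,f_r/f_0).$$
We write $W^d$ for the span of the products of $d$ elements of $W$. Its bases are the homogeneous minimal generating sets of $I^d$.

A *homogeneous presentation matrix* of $I$ has as its columns homogeneous generators of the syzygies on a basis of $W$. The entries of the row belonging to $f_j$ generate the *row ideal* of $f_j$. This ideal consists of the coefficients $s_j$ in all syzygies $s_0f_0+\dots+s_rf_r=0$, so it depends only on the basis. The Koszul syzygies show that it contains all the basis elements other than $f_j$. The row ideals obtained from all bases of $W$ are the *generalized row ideals* of $I$. An ideal is *linear* if linear forms generate it.

A linear presentation need not pass from $I$ to its powers (Sturmfels [2000]). Eisenbud and Ulrich [2008, Theorem 4.3] found a substitute, stated below as Theorem 3.1. Their proof, the only one we know of, goes through the fibers of $\phi$. They describe the fibers by saturated ideals and find the codimensions of these from the theorems on fiber dimension (Eisenbud [1995, Corollary 14.5 and Theorem 14.8]). They then move from the given row to a general one by semicontinuity of rank, and reach $I^d$ through a chain of colon ideals. Kustin, Polini and Ulrich [2016] develop this description of the fibers further.

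The proof given here uses no fibers, saturations or colon ideals, and it treats $I$ and its powers in the same step. Besides linear algebra it needs two facts: transcendence degree is additive, and a nonzero polynomial over an infinite field has a nonzero value. The idea is to regard a syzygy on any power of $I$ as a function of two sets of variables $x,z$ that vanishes when $x=z$.

In Section 2 we show that, once a determinant is inverted, the linear syzygies supplied by the given row generate all these functions. The determinant is a minor of the Jacobian dual matrix (Simis, Ulrich and Vasconcelos [1993]), which Eisenbud and Ulrich also use. That matrix underlies the birationality criteria of Hulek, Katz and Schreyer [1992], Russo and Simis [2001], and Dória, Hassanzadeh and Simis [2012]; the last paper compares its rank with the dimension of the image. Chardin and Nemati [2020] invert such a minor to eliminate variables, as we do, for linearly presented ideals primary to $(x_0,\dots,x_n)$.

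In Section 3 we substitute points for $z$ and obtain the theorem. The idea of indexing the rows by points of the source is taken from Eisenbud and Ulrich. We also give an elementary proof of their corollary on linearly presented ideals.

## 2 Eliminating variables with one linear row

Suppose that the row ideal $L$ of $f_0$ is linear and does not contain $I$. Choose coordinates so that $L=(x_0,\dots,x_{c-1})$. For each $i<c$ there is a syzygy in which $f_0$ has coefficient $x_i$. Its linear part is a syzygy
$$x_if_0+\sum_{j=1}^r a_{ij}f_j=0,\qquad a_{ij}\in S_1. \tag{1}$$
Take new variables $z=(z_0,\dots,z_n)$ and set
$$u_j=\frac{f_j(z)}{f_0(z)},\qquad \lambda_i=x_i+\sum_{j=1}^r a_{ij}(x)\,u_j .$$
Each $\lambda_i$ is a linear form in $x$ with coefficients in $k[u_1,\dots,u_r]$, and by (1) it vanishes at $x=z$. Let $D$ be the determinant of the $c\times c$ matrix of coefficients of $x_0,\dots,x_{c-1}$ in $\lambda_0,\dots,\lambda_{c-1}$.

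Since $L$ contains $f_1,\dots,f_r$ but not $I$, it does not contain $f_0$. Thus the linear ideal $L$ has a zero $o\in k^{n+1}$ with $f_0(o)\ne0$. All the $u_j$ vanish at $z=o$, so $D(o)=1$. In particular $D\neq0$, and we may form the ring
$$A=k[u_1,\dots,u_r,1/D]\subset k(z).$$

**Lemma 2.1** *If $c\ge\ell(I)-1$, then $c=\ell(I)-1$, and every polynomial $\sigma\in A[x_0,\dots,x_n]$ that vanishes at $x=z$ lies in the ideal $(\lambda_0,\dots,\lambda_{c-1})$.*

*Proof.* As $D$ is a unit of $A$, the equations $\lambda_i=0$ can be solved for $x_0,\dots,x_{c-1}$. So any $\sigma\in A[x]$ is congruent modulo the $\lambda_i$ to some $\tau\in A[x_c,\dots,x_n]$, and then $\sigma(z)=\tau(z_c,\dots,z_n)$. Taking $\sigma=x_i$ shows that $k(z)=K(z_c,\dots,z_n)$, where $K=k(u_1,\dots,u_r)$. Hence
$$n+1=\operatorname{trdeg}_kK+\operatorname{trdeg}_KK(z_c,\dots,z_n).$$
The first summand is $\ell(I)-1\le c$ and the second is at most $n+1-c$, so both bounds are attained. Thus $c=\ell(I)-1$, and $z_c,\dots,z_n$ are algebraically independent over $K$. Consequently $\sigma(z)=0$ forces $\tau=0$. ∎

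## 3 How to choose generators for the powers

Keep the notation of Section 2, and let
$$U=\{p\in k^{n+1}\mid f_0(p)\ne0,\ D(p)\ne0\}.$$
This Zariski open set contains $o$, so only the zero polynomial vanishes on it. For $p\in U$, the substitution $z=p$ is an $S$-algebra homomorphism $A[x]\to S$. Write $\lambda_i^p$ for the image of $\lambda_i$, and put
$$L_p=(\lambda_0^p,\dots,\lambda_{c-1}^p).$$
This linear ideal has codimension $c$ because $D(p)\ne0$. It does not contain $I$, because its generators vanish at $p$ by (1), while $f_0$ does not.

**Theorem 3.1** (Eisenbud and Ulrich) *Assume that some row ideal $L$ of a homogeneous presentation matrix of $I$ is linear, with $\operatorname{codim}L\ge\ell(I)-1$ and $I\not\subset L$. Then for every $d\ge1$ there is a homogeneous presentation matrix of $I^d$ in which each row ideal is linear, has codimension $\ell(I)-1$, and does not contain $I$.*

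*Proof.* Apply the constructions above to $L$. No nonzero element of $W^d$ vanishes on $U$, so the evaluations at points of $U$ span the dual space of $W^d$. Choose $p_0,\dots,p_N\in U$ whose evaluations form a basis, and let $g_0,\dots,g_N\in W^d$ be the dual basis. Thus $g_\mu(p_\nu)=\delta_{\mu\nu}$.

Fix $\nu$ and write $p=p_\nu$. Since $c=\ell(I)-1$ by Lemma 2.1, it suffices to show that the row ideal of $g_\nu$ is $L_p$.

Let $\sum_\mu s_\mu g_\mu=0$ be any syzygy. Each $g_\mu(z)/f_0(z)^d$ is a polynomial in the $u_j$, so
$$\sigma=\sum_\mu s_\mu(x)\,\frac{g_\mu(z)}{f_0(z)^d}$$
belongs to $A[x]$. It vanishes at $x=z$, and so lies in $(\lambda_0,\dots,\lambda_{c-1})$ by Lemma 2.1. Substituting $z=p$ gives $s_\nu/f_0(p)^d\in L_p$. Hence the row ideal is contained in $L_p$.

Conversely, multiply (1) by $f_0^{d-1}$ and expand the forms $f_0^{d-1}f_j$, for $0\le j\le r$, in the basis $g_0,\dots,g_N$. The coefficient of $g_\nu$ in an element of $W^d$ is the value of that element at $p$. We therefore get a syzygy in which $g_\nu$ has coefficient $f_0(p)^d\lambda_i^p$. Hence the row ideal contains $L_p$. ∎

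**Example 3.2** Let $I=(s^4,s^3t,st^3,t^4)\subset\mathbf Q[s,t]$, which Eisenbud and Ulrich [2008, Example 4.2] treat over $\mathbf C$. Here $\ell(I)=2$ and the row ideal of $s^4$ is $(t)$. The syzygy $t\cdot s^4-s\cdot s^3t=0$ gives $D=1$ and $L_{(1,a)}=(t-as)$. The vectors $(1,a,a^3,a^4)$ for $a=0,1,-1,2$ have determinant $-12$, so evaluation at these four points gives a basis of the dual of $W$. Without computing any further syzygies, we conclude that $I$ has a presentation with row ideals
$$(t),\qquad(t-s),\qquad(t+s),\qquad(t-2s).$$

To apply the theorem to linearly presented ideals, one must find a row ideal of large enough codimension. Eisenbud and Ulrich [2008, Corollary 4.4] use the dimension of a general fiber for this. Solving the equations $\lambda_i=0$ serves the same purpose.

**Corollary 3.3** *The conclusion of Theorem 3.1 holds whenever all generalized row ideals of $I$ are linear, and in particular whenever $I$ is linearly presented.*

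*Proof.* If exactly one member of a basis of $W$ is nonzero at a point $p$, then its row ideal vanishes at $p$, and so does not contain $I$. Such bases exist at every point where $W$ does not vanish. We may therefore choose a generalized row ideal $L\not\supset I$ whose codimension $c$ is as large as possible. Define $\lambda_i$, $o$, $A$, $U$ and $L_p$ from $L$ as before; these definitions did not use any bound on $c$. By Theorem 3.1 it is enough to prove $\ell(I)-1\le c$.

For $p\in U$, rewrite (1) as
$$\lambda_i^pf_0+\sum_{j=1}^r a_{ij}\bigl(f_j-u_j(p)f_0\bigr)=0.$$
In the basis consisting of $f_0$ and the forms $f_j-u_j(p)f_0$, only $f_0$ is nonzero at $p$. Its row ideal is linear, does not contain $I$, and contains $L_p$. By the maximality of $c$ it equals $L_p$. Thus $f_j-u_j(p)f_0\in L_p$ for every $j\geq1$.

Let $w\in A^{n+1}$ be the solution of $\lambda_0=\dots=\lambda_{c-1}=0$ whose coordinates $w_c,\dots,w_n$ are the constants $o_c,\dots,o_n$. For each $p\in U$ the point $w(p)$ is a zero of $L_p$. So the element $f_j(w)-u_jf_0(w)$ of $A$ vanishes on $U$, and is therefore zero. Moreover $\lambda_i^o=x_i$ gives $w(o)=o$, whence $f_0(w)\ne0$. It follows that
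$$u_j=f_j(w)/f_0(w)\in k(w_0,\dots,w_{c-1})$$
for every $j\geq 1$, and so $\ell(I)-1\le c$. ∎

## 4 Some remaining questions

The method describes only the rows attached to points of $U$. It does not decide the following questions, the first of which was raised by Eisenbud and Ulrich.

1. Must an ideal whose generalized row ideals are all linear be linearly presented?

2. Suppose that all row ideals of one presentation of $I$ are linear, with no further condition on them. Does every power of $I$ have a presentation with linear row ideals?

## References

M. Chardin and N. Nemati: Equations of some embeddings of a projective space into another one. arXiv:2012.05681 (2020).

A. V. Dória, S. H. Hassanzadeh and A. Simis: A characteristic-free criterion of birationality. Adv. Math. 230 (2012) 390–413.

D. Eisenbud: Commutative Algebra with a View Toward Algebraic Geometry. Graduate Texts in Mathematics 150, Springer, 1995.

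D. Eisenbud and B. Ulrich: Row ideals and fibers of morphisms. Michigan Math. J. 57 (2008) 261–268. Statement numbers refer to arXiv:0705.3931.

K. Hulek, S. Katz and F.-O. Schreyer: Cremona transformations and syzygies. Math. Z. 209 (1992) 419–443.

A. R. Kustin, C. Polini and B. Ulrich: Blowups and fibers of morphisms. Nagoya Math. J. 224 (2016) 168–201.

F. Russo and A. Simis: On birational maps and Jacobian matrices. Compositio Math. 126 (2001) 335–358.

A. Simis, B. Ulrich and W. V. Vasconcelos: Jacobian dual fibrations. Amer. J. Math. 115 (1993) 47–75.

B. Sturmfels: Four counterexamples in combinatorial algebraic geometry. J. Algebra 230 (2000) 282–294.
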